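\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\exc}{excess}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\title{The largest complete minor in the hypercube and in its supercritical random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q^d_p$ be the graph obtained from the $d$-dimensional hypercube $Q^d$ by keeping each edge independently with probability $p$. For $p=\frac{1+\epsilon}{d}$, Erde, Kang and Krivelevich showed that with high probability $Q^d_p$ has a complete minor of order $2^{d/2}/d^{O(1)}$. They asked whether the polynomial factor can be removed, and how the answer depends on $\epsilon$. We show that for every constant $\epsilon\in(0,1]$ the largest complete minor has order $\Theta\left(\epsilon^{3/2}2^{d/2}\right)$ with high probability, where the implicit constants are absolute. We also find its order of magnitude when $dp\to\infty$, and its asymptotic value outside a sequence of transition windows near $p=1$. In particular, the largest complete minor of $Q^d$ itself has order $(1+o(1))\sqrt{d2^d}$, which closes a gap of order $\sqrt d$.
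\end{abstract}

\maketitle

\section{Introduction}
The \emph{Hadwiger number} $h(G)$ of a graph $G$ is the largest $t$ such that $G$ has a $K_t$-minor, that is, $t$ disjoint connected \emph{branch sets} with an edge between any two of them. For the binomial random graph this parameter is well understood. Given $\frac1d<p\le 1$, let
\[
\Lambda=\Lambda(d,p)=\frac{\log (dp)}{\log\frac{1}{1-p}},
\]
where $\Lambda=0$ if $p=1$. Bollob\'as, Catlin and Erd\H{o}s \cite{BCE} showed that for constant $p\in(0,1)$ whp\footnote{With high probability, meaning with probability $1-o(1)$ as $d\to\infty$.} $h(G(d+1,p))=(1+o(1))d/\sqrt\Lambda$. Fountoulakis, K\"uhn and Osthus \cite{FKO08} extended this to all $p=\omega\left(\frac1d\right)$ bounded away from one. They also showed \cite{FKO09} that just above the phase transition, at $p=\frac{1+\epsilon}{d}$, the Hadwiger number is of order $\epsilon^{3/2}\sqrt d$.

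We study the same problem when the host graph is the \emph{hypercube} $Q^d$, whose $n:=2^d$ vertices are the elements of $\{0,1\}^d$ and whose edges are the pairs at Hamming distance one. Here even the Hadwiger number of the host graph has not been determined. Kotlov \cite{Kot} proved that it is $\Omega\left(\sqrt n\right)$ and $O\big(\sqrt{dn}\big)$; see also \cite{CS} and \cite[Section 8]{Wood}.

The random subgraph $Q^d_p$, in which each edge is kept independently with probability $p$, acquires a giant component at $p=\frac1d$. This is due to Ajtai, Koml\'os and Szemer\'edi, and in the following form to Bollob\'as, Kohayakawa and {\L}uczak. We write $L_1(G)$ for the largest component of $G$, and $y(c)$ for the survival probability of the $\mathrm{Po}(c)$ branching process.

\begin{theorem}[\cite{AKS,BKL}]\label{t:giant}
Let $c>1$ be a constant and let $p=\frac cd$. Then whp $L_1\left(Q^d_p\right)$ has $(y(c)+o(1))n$ vertices, and every other component has $O(d)$ vertices.
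\end{theorem}

Erde, Kang and Krivelevich \cite{EKK21} proved that large subsets of the giant component expand by a factor which is inverse polynomial in $d$. They deduced that for $p=\frac{1+\epsilon}{d}$ whp $Q^d_p$ has a cycle of length $\Omega\left(n/(d\log d)^3\right)$ and a complete minor of order $\Omega\left(\sqrt n/(d\log d)^3\right)$. They asked \cite[Question 5.1]{EKK21} whether the true orders are $n$ and $\sqrt n$, and how they depend on $\epsilon$.

Two of these three results have since been made optimal. After improvements in \cite{EKK23,DEKK}, the edge-expansion of the giant component was determined by Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ}. Nearly spanning cycles were found for large $dp$ in \cite{ADEKKL}, and Anastos \cite{A} recently proved that for small $\epsilon$ the longest cycle has length $\Theta(\epsilon^2n)$. For complete minors the bound was raised to $\Omega\left(\sqrt n/(d^2\log d)\right)$ in \cite{EKK23}, and the best that we know of in the literature is $\Omega\left(\sqrt n/(d\log d)\right)$; see \cite{DEKK} and \cite[Corollary 2]{DKKM}. These bounds are deduced from the absence of small separators. That route cannot lead beyond $\sqrt n/d$, since the $O(n/d)$ edges of $Q^d_p$ in a single direction cut the giant component roughly in half.

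Our first result answers the question on minors, including the dependence on $\epsilon$.

\begin{theorem}\label{t:main}
There are absolute constants $c_1,c_2>0$ with the following property. Let $\epsilon\in(0,1]$ be a constant and let $p=\frac{1+\epsilon}{d}$. Then whp
\[
c_1\epsilon^{3/2}\,2^{d/2}\le h\left(Q^d_p\right)\le c_2\epsilon^{3/2}\,2^{d/2}.
\]
\end{theorem}

By monotonicity and by counting edges, it follows that whp $h\big(Q^d_{c/d}\big)=\Theta\left(\sqrt n\right)$ for every constant $c>1$. Our second result covers all larger values of $p$.

\begin{theorem}\label{t:dense}
For every constant $\eta\in(0,1)$ there is a $C>0$ such that, if $\frac Cd\le p=p(d)\le 1$, then whp
\[
(1-\eta)\sqrt{\frac{d2^d}{\lfloor(1+\eta)\Lambda\rfloor+1}}\le h\left(Q^d_p\right)\le(1+\eta)\sqrt{\frac{d2^d}{\lfloor(1-\eta)\Lambda\rfloor+1}}.
\]
\end{theorem}

Thus, if $dp\to\infty$ and $p$ is bounded away from one, then whp $h\left(Q^d_p\right)=(1+o(1))\sqrt{dn/\Lambda}$. For both host graphs $G=K_{d+1}$ and $G=Q^d$, the answer in this range is therefore asymptotic to $\sqrt{2e(G)/\Lambda}$. Close to $p=1$ the Hadwiger number grows in steps: if $p=1-d^{-\alpha}$, where $\alpha>0$ is fixed and $1/\alpha$ is not an integer, then whp it is $(1+o(1))\sqrt{dn/\lceil 1/\alpha\rceil}$. The case $p=1$ shows that the trivial inequality $\binom{h(G)}2\le e(G)$ is asymptotically tight for the hypercube.

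\begin{corollary}
$h\left(Q^d\right)=(1+o(1))\sqrt{d2^d}$.
\end{corollary}

Section \ref{s:prelim} contains the tools that we need. In Section \ref{s:routing} we construct a small set of vertices through which large connected sets can be joined in any prescribed pattern. We use it in Section \ref{s:super} to prove a general criterion for the existence of a complete minor, and deduce Theorem \ref{t:main}. Theorem \ref{t:dense} is proved in Section \ref{s:dense}, and Section \ref{s:discussion} lists the questions which remain.

\section{Preliminaries}\label{s:prelim}
Logarithms are natural unless a base is given, and $d$ is always sufficiently large. A graph is \emph{subcubic} if its maximum degree is at most three. The \emph{excess} of $G$ is $\exc(G)=e(G)-v(G)$.

The \emph{mixing time} of a connected graph is the least $\tau$ such that, from every starting vertex, the distribution of the lazy random walk after $\tau$ steps is within total variation distance $\frac14$ of the stationary distribution. It is classical that $Q^j$ has mixing time $O(j^2)$; see \cite{LP} for a sharper bound. Apart from Theorem \ref{t:giant}, the only global property of $Q^d_p$ that we use is the following. The exponent was lowered to $2$ in \cite{ADLZ}, but any polynomial bound would serve.

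\begin{theorem}[{\cite[Theorem 1.5]{EKK23}, \cite[Theorem 1]{ADLZ}}]\label{t:mixing}
For every constant $c>1$, whp the mixing time of $L_1\big(Q^d_{c/d}\big)$ is $O(d^{11})$.
\end{theorem}

We use two standard concentration estimates. For the first, see \cite[Chapter 2]{JLR}. The second follows from $\mathrm{Cov}(X_i,X_j)\le b\,\E X_i$ and Chebyshev's inequality.

\begin{lemma}\label{l:chernoff}
If $X$ is a sum of independent indicator variables and $\mu=\E X$, then $\PP(X\le\mu/2)\le e^{-\mu/8}$, and $\PP(X\ge z)\le(e\mu/z)^z$ for all $z>0$. In particular, $\PP(X\ge z)\le e^{-z}$ if $z\ge8\mu$.
\end{lemma}

\begin{lemma}\label{l:variance}
Let $X=\sum_iX_i$, where $0\le X_i\le b$ and for each $i$ there are at most $\Delta$ indices $j$ such that $X_i$ and $X_j$ are dependent. Then $\mathrm{Var}(X)\le b\Delta\,\E X$. In particular, if $b\Delta\le\sqrt n$ and $\E X\le n^{1.1}$, then whp $|X-\E X|\le n^{0.9}$.
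\end{lemma}

The next lemma is a well-known consequence of the local lemma.

\begin{lemma}[{\cite[Chapter 5]{AS}}]\label{l:transversal}
If the vertex set of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, is partitioned into classes of size at least $2e\Delta$, then some independent set meets every class.
\end{lemma}

We also need a weighted version of a standard way of cutting up trees (compare \cite[Lemma 2.1]{EKK21}), and a count of short cycles (compare \cite[Claim 3.2]{MS}).

\begin{lemma}\label{l:chop}
Let $F$ be a subcubic forest with at most $N$ components, whose vertices have weights in $[0,w]$ with sum $W$, and let $s>0$. Then $F$ contains at least $\frac{W-sN}{3s+w}$ disjoint connected sets of weight at least $s$ each.
\end{lemma}
\begin{proof}
Root each component. While some component has weight at least $s$, take a deepest vertex in it which together with its descendants has weight at least $s$, and remove this vertex and its descendants. Each removed set has weight at most $3s+w$, and the weight left at the end is at most $sN$.
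\end{proof}

\begin{lemma}\label{l:cycles}
Every edge of $Q^d$ lies in at most $(2r)^rd^{r-1}$ cycles of length $2r$.
\end{lemma}
\begin{proof}
Traverse the cycle starting with the given edge. Every direction is used an even number of times, so the steps can be split into $r$ pairs with equal directions. There are at most $(2r)^r$ pairings, and the direction of the pair containing the first step is known.
\end{proof}

The factor $\epsilon^{3/2}$ in Theorem \ref{t:main} comes from the following lemma. Its proof is a local calculation, which we give in Appendix \ref{a:excess}.

\begin{lemma}\label{l:excess}
There is an absolute constant $\epsilon_0\in(0,1)$ such that, for every constant $\epsilon\in(0,1]$ and $p=\frac{1+\epsilon}d$, whp $L_1=L_1\left(Q^d_p\right)$ satisfies the following:
\begin{enumerate}[(i)]
\item $\exc(L_1)\le8\epsilon^3n$;
\item if $\epsilon\le\epsilon_0$, then $L_1$ has a subcubic subgraph of girth at least $\sqrt d$ and excess at least $\epsilon^3n/400$.
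\end{enumerate}
\end{lemma}

\section{Routing in the largest component}\label{s:routing}
Call a graph an \emph{$L$-router} if it has the following property for every integer $\kappa\ge1$. Given any list of pairs of vertices in which each vertex occurs at most $\kappa$ times, the pairs can be joined by paths with at most $L$ vertices each, such that every vertex lies on at most $\kappa L$ of the paths. The two vertices of a pair may coincide.

The use of random walks to find such paths, and of the local lemma to select disjoint ones among them, goes back to Broder, Frieze and Upfal \cite{BFU}.

\begin{lemma}\label{l:router}\leavevmode
\begin{enumerate}[(i)]
\item A connected graph $G\subseteq Q^d$ with mixing time $\tau$ is a $16d(\tau+1)$-router.
\item If two $L$-routers in $Q^d$ share at least $n/d$ vertices, then their union is a $6dL$-router.
\end{enumerate}
\end{lemma}
\begin{proof}
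(i) Let $P$ be the transition matrix of the lazy walk. For each pair $(x,y)$ in the list, independently, couple walks from $x$ and from $y$ so that they are at the same vertex at time $\tau$ with probability at least $\frac12$, and condition on this event. The union of the two walks contains an $x$--$y$ path with at most $2\tau+1$ vertices. This path contains a given vertex $v$ with probability at most $2\sum_{i=0}^\tau\left(P^i(x,v)+P^i(y,v)\right)$. By reversibility $P^i(x,v)\le dP^i(v,x)$, so the expected number of paths through $v$ is at most $2\kappa d(\tau+1)$. By Lemma \ref{l:chernoff} and the union bound, with positive probability no vertex lies on more than $16\kappa d(\tau+1)$ paths.

(ii) Take a map $\pi$ from the union of the two vertex sets to their intersection, with all fibres of size at most $d$. Replace each pair $(x,y)$ by $(x,\pi(x))$ and $(\pi(x),y)$. Each new pair lies in one of the two routers, and each vertex now occurs at most $3\kappa d$ times. Route the new pairs, concatenate the paths, and shorten the resulting walks to paths.
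\end{proof}

A router contains much smaller routers through any prescribed set of vertices.

\begin{lemma}\label{l:thin}
Let $G\subseteq Q^d$ be a $d^{15}$-router and let $T\subseteq V(G)$ with $2\le|T|\le v(G)/2$. Then there is a set $R$ with $T\subseteq R\subseteq V(G)$ and $|R|\le d^{16}|T|$ such that $G[R]$ is a $d^{60}$-router.
\end{lemma}
\begin{proof}
Let $L=d^{15}$. Enlarge $T$ to a set $T'\subseteq V(G)$ of size $2^j<2|T|$, and identify $T'$ with $V(Q^j)$ arbitrarily. Routing the edges $e$ of $Q^j$ in $G$, we obtain paths $P_e$ with at most $L$ vertices each, such that each vertex is on at most $dL$ of them. Let $R$ be the union of their vertex sets. Then $|R|\le j2^{j-1}L\le dL|T|$.

For each $x\in R$ fix a path $P_e$ containing $x$, and an endpoint $x'\in T'$ of this path. The fibres of $x\mapsto x'$ have size at most $dL$. Consider a list of pairs $(x,y)$ in $R$ in which each vertex occurs at most $\kappa$ times. By Lemma \ref{l:router}, $Q^j$ is an $L$-router, so the pairs $(x',y')$ can be joined in $Q^j$ by paths with at most $L$ vertices, using each edge at most $\kappa dL^2$ times. Replace each edge $e$ by $P_e$, and add the segments from $x$ to $x'$ and from $y'$ to $y$. This gives walks in $G[R]$ with at most $L(L+1)\le L^4$ vertices each. Every vertex is on at most $dL(\kappa dL^2+\kappa L)\le\kappa L^4$ of them.
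\end{proof}

Given $G\subseteq Q^d$, we call $R\subseteq V(G)$ a \emph{reservoir} if $G[R]$ is a $d^{60}$-router. A set of vertices is \emph{anchored} (to $R$) if it is connected in $G$, is disjoint from $R$, and sends at least $d^{122}$ edges of $G$ to $R$. Both properties persist if $G$ is replaced by a larger subgraph of $Q^d$.

\begin{lemma}\label{l:link}
Let $R$ be a reservoir in $G\subseteq Q^d$, and let $\Gamma$ be any subcubic graph whose vertices are disjoint anchored sets. Then there are vertex-disjoint paths in $G[R]$, one for each edge $PP'$ of $\Gamma$, such that the path for $PP'$ joins a neighbour of $P$ to a neighbour of $P'$.
\end{lemma}
\begin{proof}
To each edge $PP'$ of $\Gamma$ allot $6d^{121}$ pairs, each consisting of an edge from $P$ to $R$ and an edge from $P'$ to $R$. Since $18d^{121}\le d^{122}$, we can do so without using any edge of $G$ twice. The endpoints in $R$ form a list of pairs in which each vertex occurs at most $d$ times. Route this list in $G[R]$. Each path meets at most $d^{60}\cdot d^{61}=d^{121}$ others. Lemma \ref{l:transversal}, applied to the intersection graph of the paths, selects disjoint ones as required.
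\end{proof}

The main result of this section turns a graph of large girth into anchored trees of small diameter, while keeping a constant fraction of its excess in the form of edges between the trees.

\begin{lemma}\label{l:forest}
Let $\gamma>0$ be a constant and let $G_0\subseteq Q^d$ be a $d^{15}$-router. Let $H\subseteq G_0$ be subcubic, with girth at least $d^{1/3}$ and excess at least $\gamma n$, and let $T_0\subseteq V(G_0)$ with $|T_0|\le nd^{-17}$. Then there are a reservoir $R\supseteq T_0$ in $G_0$ and a forest $F\subseteq H$ such that
\begin{enumerate}[(i)]
\item each component of $F$ is anchored and has diameter at most $(\log d)^6$;
\item at least $\gamma n/2$ edges of $H$ join different components of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We will twice pass to a subgraph in which balls grow quickly.

\begin{claim}\label{c:growth}
Every $H'\subseteq H$ has a subgraph $H''$ with $\exc(H'')\ge\exc(H')-n/\log d$ in which, for each integer $0\le i\le(\log d)^6$, every ball of radius $i$ has at least $\exp\big(\frac{i}{2\log d}\big)$ vertices.
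\end{claim}
\begin{proof}[Proof of Claim \ref{c:growth}]
Let $\delta=1/\log d$. As long as some non-empty set $S$ induces a tree and sends at most $\delta|S|$ edges to the rest of the current graph, delete $S$. This lowers the excess by at most $\delta|S|$. In the final graph, a ball $B$ of radius at most $(\log d)^6$ induces a tree, by the girth condition, so more than $\delta|B|$ edges leave it. Again by the girth condition, these edges have distinct endpoints outside $B$. Hence a ball of radius $i$ has at least $(1+\delta)^i\ge e^{\delta i/2}$ vertices.
\end{proof}

Let $r=\lceil(\log d)^3\rceil$ and $\rho=\lceil(\log d)^5\rceil$. Apply Claim \ref{c:growth} to $H$ to get $H_1$, and let $T\subseteq V(H_1)$ be a maximal set whose vertices are at pairwise distance more than $2r$ in $H_1$. The balls of radius $r$ around these vertices are disjoint, so $|T|\le n\exp\left(-(\log d)^2/2\right)$. Since $H_1$ is subcubic and has excess $\Omega(n)$, it has $\Omega(n)$ vertices, and so $|T|\ge2$. Lemma \ref{l:thin} now gives a reservoir $R\supseteq T\cup T_0$ with $|R|=o(n)$.

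Let $H_2=H_1-R$, and apply Claim \ref{c:growth} to $H_2$ to get $H_3$. Then
\[
\exc(H_3)\ge\gamma n-2n/\log d-3|R|\ge\gamma n/2.
\]
Let $Z\subseteq V(H_3)$ be a maximal set whose vertices are at pairwise distance more than $4\rho$ in $H_2$. The vertices of $F$ are those within distance $4\rho$ of $Z$ in $H_2$, and we join each of them outside $Z$ to one neighbour in $H_2$ which is closer to $Z$. Then $V(H_3)\subseteq V(F)$. Each component $F_z$ of $F$ contains exactly one vertex $z\in Z$, has diameter at most $8\rho\le(\log d)^6$, and contains the ball of radius $2\rho$ around $z$ in $H_2$.

There are at least $\exp\left((\log d)^4/2\right)$ vertices within distance $\rho$ of $z$ in $H_2$. Each such vertex $v$ is within distance $2r$ of $T\subseteq R$ in $H_1$. The penultimate vertex of a shortest path in $H_1$ from $v$ to $R$ has a neighbour in $R$. It is at distance less than $2r\le\rho$ from $v$ in $H_2$, so it belongs to $F_z$, and it arises in this way from at most $3^{2r}$ vertices $v$. Hence $F_z$ sends at least $3^{-2r}\exp\left((\log d)^4/2\right)\ge d^{122}$ edges to $R$. This proves (i).

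By the girth condition, each $F_z$ is an induced subgraph of $H$. So the edges of $H_3$ which lie inside components of $F$ form a forest, and there are at most $v(H_3)$ of them. The other edges of $H_3$, of which there are at least $\exc(H_3)$, give (ii).
\end{proof}

\section{Complete minors in the supercritical regime}\label{s:super}
We first outline the argument. Lemma \ref{l:link} lets us colour anchored sets as we please and then connect each colour class, so it remains to make every two colours adjacent. If there are $m$ edges between the trees of Lemma \ref{l:forest}, and we colour the trees at random with $t$ colours, where $t$ is a small multiple of $\sqrt m$, then most pairs of colours are adjacent. However, a constant proportion are not, and this is far more than the reservoir can repair.

We therefore cut some of the trees into small connected sets, which we call \emph{hubs}. A hub which is adjacent to $s$ trees uses up about $s$ of the $m$ edges, but can repair any one of $\binom s2$ pairs. We proceed in rounds, with fresh trees in each round. The hubs become larger and fewer, and the number of missing pairs falls faster than the number of hubs, until the reservoir can deal with the rest. Repairing the missing pairs in stages, at increasing cost per pair, is the strategy used for $G(d+1,p)$ in \cite{FKO08,FKO09}. Joining large pieces by means of weak expansion is also a step in Anastos's construction of a long cycle \cite{A}.

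Let $R$ be a reservoir in $G\subseteq Q^d$ and let $1\le w\le d$. An \emph{$(m,w)$-frame} consists of a subcubic forest $F\subseteq G$ and a set $J$ of at least $m$ edges of $G$ such that
\begin{itemize}
\item each component of $F$ is anchored and has diameter at most $(\log d)^6$;
\item each edge of $J$ joins two different components of $F$, and each vertex is incident with at most $w$ edges of $J$;
\item the multigraph $J^*$ which $J$ defines on the components of $F$ has no cycle of length two or four.
\end{itemize}
If some disjoint sets of vertices are coloured, we say that two distinct colours are \emph{joined} if there is an edge of $G$ between sets of these two colours.

\begin{proposition}\label{p:complete}
For every $\eta\in(0,1)$ there is a $\theta>0$ such that the following holds for large $d$. Let $R$ be a reservoir and $(F,J)$ an $(m,w)$-frame in $G\subseteq Q^d$, and let $t$ be an integer with $n^{1/3}\le t\le\sqrt{\theta mw}$. Let $\mathcal P$ be a possibly empty family of disjoint anchored sets which avoid $F$, each with a colour from $[t]$. If all but at most $\theta m/w$ pairs of colours are joined, then $h(G)\ge(1-\eta)t$.
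\end{proposition}

The following lemma describes a single round.

\begin{lemma}\label{l:round}
Let $t\ge4$ and $x\ge1$ be integers and let $s=2+\lfloor10t/\sqrt x\rfloor$. Let $\mathcal S$ be a family of $x$ subsets of size $s$ of a set $A$. Suppose that any two members of $\mathcal S$ share at most one element, and that each element of $A$ lies in a common member with at most $t/2$ others. Let $M$ be a graph on $[t]$ with $e(M)\le x/20000$ and $\Delta(M)\le\sqrt x/2000$. Then there is a map $\chi\colon A\to[t]$ such that, for all but at most $e(M)/16$ edges $ij$ of $M$, there is an $S\in\mathcal S$ for which $ij$ is the only edge of $M$ spanned by $\chi(S)$.
\end{lemma}
\begin{proof}
Choose $\chi$ uniformly at random and fix $ij\in E(M)$. Let $X$ count the ordered pairs $(u,v)$ in a common member of $\mathcal S$ with $\chi(u)=i$ and $\chi(v)=j$. Then $\mu:=\E X=xs(s-1)/t^2\ge100$. The events for two different pairs are positively correlated only if the pairs have the same first or the same second entry, and then both occur with probability $t^{-3}$. Hence $\mathrm{Var}(X)\le2\mu$ and $\PP(X=0)\le\frac1{50}$.

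Now condition on $\chi^{-1}(i)$ and $\chi^{-1}(j)$. If $X>0$, fix an $S\in\mathcal S$ meeting both sets. At most $s-2$ elements of $S$ lie in neither, and their colours are independent and uniform in $[t]\setminus\{i,j\}$. As $\frac{s-2}{t-2}\le\frac{20}{\sqrt x}$, the probability that $\chi(S)$ spans another edge of $M$ is at most
\[
2\Delta(M)\frac{s-2}{t-2}+e(M)\left(\frac{s-2}{t-2}\right)^2\le\frac1{50}+\frac1{50}.
\]
So the expected number of edges for which the conclusion fails is at most $\frac3{50}e(M)\le\frac1{16}e(M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:complete}]
Let $\theta$ be sufficiently small in terms of $\eta$. By increasing $m$ we may assume that $|J|=m$. We refer to the components of $F$ as \emph{trees}, and let $N$ be their number. Each tree has $n^{o(1)}$ vertices, so $\Delta^*:=\Delta(J^*)=n^{o(1)}$. Note that $m\ge n^{2/3}/d$ and $N\ge m/\Delta^*$. Call an integer $k\ge0$ \emph{active} if $16^{-k}\theta m/w>N/10$. Every active $k$ satisfies
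\begin{equation}\label{e:active}
16^k\le\frac{m}{1200wN}\le\Delta^*.
\end{equation}

\begin{claim}\label{c:split}
There are pairwise disjoint families of trees $A_k$ and $B_k$, for active $k$, such that at least $2^{-k}m/200$ edges of $J$ run between $A_k$ and $B_k$, and at least $N/4$ trees are in none of the families.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:split}]
Assign the trees independently, putting each in $A_k$ with probability $2^{-k/2}/16$ and in $B_k$ with the same probability. These probabilities sum to less than $\frac12$, so by Lemma \ref{l:chernoff} whp at least $N/4$ trees are left over. The number of edges of $J$ between $A_k$ and $B_k$ has mean $\mu_k=2^{-k}m/128$, which is at least $n^{2/3-o(1)}$ by \eqref{e:active}. By Lemma \ref{l:variance} its variance is at most $2\Delta^*\mu_k$. The claim follows from Chebyshev's inequality and a union bound over the $O(d)$ active values of $k$.
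\end{proof}

For active $k$ let
\[
x_k=\left\lceil\frac{4^{-k}m}{4000w}\right\rceil\qquad\text{and}\qquad s_k=2+\left\lfloor\frac{10t}{\sqrt{x_k}}\right\rfloor.
\]
Since $t^2\le\theta mw$, we have $s_k\le3\cdot2^kw$, and so $s_kN\le2^{-k}m/400$ by \eqref{e:active}. Weight each vertex of a tree in $B_k$ by the number of edges of $J$ which it sends to $A_k$. By Lemma \ref{l:chop}, the trees in $B_k$ contain at least
\[
\frac{2^{-k}m/400}{10\cdot2^kw}=\frac{4^{-k}m}{4000w}
\]
disjoint connected sets of weight at least $s_k$. We take $x_k$ of them as the hubs of round $k$.

As $J^*$ has no multiple edges, for each hub we can choose a set of $s_k$ trees of $A_k$ to which it sends edges of $J$. Let $\mathcal S_k$ be the family of these sets. Hubs in the same tree give disjoint sets. Hubs in different trees give sets sharing at most one element, as $J^*$ has no cycle of length four. Finally, each tree of $A_k$ lies in a common member of $\mathcal S_k$ with at most $(\Delta^*)^2\le t/2$ others.

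We now carry out the rounds, colouring trees and hubs and discarding some colours. Let $M_k$ be the graph on $[t]$ of those pairs of undiscarded colours which are not joined at the start of round $k$. We maintain the inequality
\begin{equation}\label{e:missing}
e(M_k)\le16^{-k}\theta m/w,
\end{equation}
which holds for $k=0$ by assumption. Suppose that $k$ is active. Then $e(M_k)\le4000\theta\,4^{-k}x_k\le x_k/20000$. Discard the colours whose degree in $M_k$ exceeds $\sqrt{x_k}/2000$, and delete the edges at these colours. Since $e(M_k)\le t^2$, the number of colours discarded is at most
\begin{equation}\label{e:discard}
\frac{4000\,e(M_k)}{\sqrt{x_k}}\le4000\,t\sqrt{\frac{e(M_k)}{x_k}}\le2^{-k-1}\eta t.
\end{equation}
Colour the trees in $A_k$ by applying Lemma \ref{l:round} to $\mathcal S_k$ and the remaining graph. For all but at most $e(M_k)/16$ of its edges $ij$ we obtain a hub adjacent to trees of colours $i$ and $j$, and different edges receive different hubs. Give this hub the colour $i$. The pair $ij$ is now joined, and so \eqref{e:missing} holds for $k+1$.

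When we reach the first inactive $k$, we have $e(M_k)\le N/10$. For each edge $ij$ of $M_k$ take two new trees among those left over in Claim \ref{c:split}, colour them $i$ and $j$, and make them adjacent in an auxiliary graph $\Gamma$. For each colour, also add to $\Gamma$ a path through all the trees and members of $\mathcal P$ of that colour. Then $\Gamma$ is subcubic, so Lemma \ref{l:link} gives disjoint paths in $G[R]$ for its edges. Give the path for $PP'$ the colour of $P$.

Every coloured hub is adjacent to a tree of its own colour, so the vertices of each colour now form a connected set. Any two undiscarded colours are joined, and by \eqref{e:discard} there are at least $(1-\eta)t$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
A connected graph with a $K_t$-minor has excess at least $\binom t2-t$. Since whp all components other than $L_1$ have order $O(d)$, the upper bound follows from Lemma \ref{l:excess}(i).

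For the lower bound we may assume, by monotonicity, that $\epsilon\le\epsilon_0$. By Theorem \ref{t:mixing} and Lemma \ref{l:router}, whp $L_1$ is a $d^{15}$-router. Apply Lemma \ref{l:forest} with $G_0=L_1$, $T_0=\emptyset$ and the subgraph $H$ from Lemma \ref{l:excess}(ii). Let $J$ be the set of edges of $H$ between different components of the resulting forest $F$. A cycle of length two or four in $J^*$ would give a cycle in $H$ of length at most $4(\log d)^6+4<\sqrt d$. So $(F,J)$ is an $(m,3)$-frame with $m=\epsilon^3n/800$.

Let $\theta$ be the absolute constant given by Proposition \ref{p:complete} for $\eta=\frac12$, and let $t=\big\lfloor\sqrt{\theta m/3}\big\rfloor$. There are fewer than $\theta m/3$ pairs of colours altogether, so the proposition applies with $\mathcal P=\emptyset$. It gives $h\left(Q^d_p\right)\ge t/2$, as required.
\end{proof}

\section{Complete minors for larger edge probabilities}\label{s:dense}
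Throughout this section $D=dp$. The upper bound is a first moment argument in the manner of \cite{BCE,FKO08}.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:dense}]
Let $\lambda=\lfloor(1-\eta)\Lambda\rfloor+1$ and $t=\big\lceil(1+\eta)\sqrt{dn/\lambda}\big\rceil$. Note that $\lambda\le\frac{2\log D}p$. A graph with a $K_t$-minor contains a forest with $t$ pairwise adjacent components. Fix a forest $F\subseteq Q^d$ with $t$ components. At least
\[
\binom t2-\frac{dn}{2\lambda}\ge\frac{\eta dn}{2\lambda}\ge\frac{\eta Dn}{4\log D}
\]
pairs of components have at most $\lambda-1$ edges of $Q^d$ between them. Each such pair is non-adjacent in $Q^d_p$ with probability at least $(1-p)^{\lambda-1}\ge D^{\eta-1}$ (where $0^0=1$), independently of the other pairs and of the edges of $F$.

A forest is specified by saying, for each vertex, whether it is absent, is a root, or has a particular neighbour as its parent. Hence $\sum_Fp^{e(F)}\le(2+D)^n$, and
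\[
\PP\left(h\left(Q^d_p\right)\ge t\right)\le(2+D)^n\exp\left(-\frac{\eta D^\eta n}{4\log D}\right)=o(1),
\]
provided that $C$ is large enough.
\end{proof}

For the lower bound we need almost all edges of $Q^d$ to be shared evenly among the pairs of colours. Partitions of $Q^d$ into $\Theta\big(\sqrt{dn}\big)$ pairwise adjacent, not necessarily connected, sets were constructed in \cite{BMMAB,Roi}. We need an asymptotically exact version with multiplicities. It rests on the following lemma, whose proof adapts the construction of asymptotically perfect covering codes by Kabatyanskii and Panchenko \cite{KP}. We identify $V(Q^u)$ with $\F_2^u$, and write $e_i$ for the unit vectors.

\begin{lemma}\label{l:labels}
As $u\to\infty$, there are a linear map $\sigma$ on $\F_2^u$ of rank $o(u)$, and a function $f$ from $\F_2^u$ to a set of $g=(1-o(1))u$ labels, such that $\sigma(x)$ determines $f(x)$ and every vertex of $Q^u$ has a neighbour with each label.
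\end{lemma}
\begin{proof}
Let $a=\lceil(\log_2u)^{1/3}\rceil$, $s=\lceil(\log_2u)/a\rceil$ and $z=(u/2^a)^{1/(s-1)}$. Then $s=(1+o(1))a^2$ and $2^{a-a/(s-1)}\le z\le2^a$, so $z=(1-o(1))2^a$. Let $q$ be the largest prime not exceeding $z-1$. For large $x$ there is a prime in $[x-x^{0.525},x]$ by \cite{BHP}, and $s=O\left((\log z)^2\right)$. Therefore
\[
g:=q^s=(1-o(1))z^s=(1-o(1))u.
\]
Let $V$ contain one non-zero vector from each one-dimensional subspace of $\F_q^s$. Then $|V|\le(q+1)^{s-1}\le u/2^a$. So we can assign to the vectors $v\in V$ disjoint blocks of $2^a$ coordinates, and we index the coordinates in each block by the elements of $\F_2^a$. Let $\sigma_v(x)\in\F_2^a$ be the sum of the indices of those coordinates in the block of $v$ at which $x$ equals one. The map $\sigma=(\sigma_v)_{v\in V}$ has rank at most $au/2^a=o(u)$. Fix a surjection $\pi\colon\F_2^a\to\F_q$ and let
\[
f(x)=\sum_{v\in V}\pi(\sigma_v(x))\,v\in\F_q^s.
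\]
By flipping one coordinate in the block of $v$ we can give $\sigma_v(x)$ any value, including its current one, and so we can add any multiple of $v$ to $f(x)$. Every vector of $\F_q^s$ is a multiple of some $v\in V$.
\end{proof}

\begin{lemma}\label{l:colouring}
Let $1\le\lambda\le d^2$ be an integer. Then $V(Q^d)$ can be coloured with $t_0=(1-o(1))\sqrt{d2^d/\lambda}$ colours so that, for any two colours $c$ and $c'$, equal or not, there is a matching of $\lambda$ edges each of which has endpoints coloured $c$ and $c'$.
\end{lemma}
\begin{proof}
Let $u=d-\lceil10\log_2d\rceil$ and $b=\lfloor u/2\rfloor$, and take $\sigma$, $f$ and $g$ from Lemma \ref{l:labels}. Since $\sigma$ has rank $o(u)$, there is a linear isomorphism $(\phi,\psi)\colon\F_2^u\to\F_2^b\times\F_2^{u-b}$ such that $\psi(x)$ determines both $\sigma(x)$ and the parity of $x$. Let the \emph{type} of an even vertex $x$ be $(\phi(x),f(x))$, and let the type of an odd vertex $y$ be $\psi(y)$. There are $A=2^bg$ even types and $B=2^{u-b-1}$ odd types.

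There is an edge between any even type $(\alpha,\ell)$ and any odd type $\beta$. Indeed, $\sigma$ is constant on $\psi^{-1}(\beta)$, so there is an $i$ such that $f(y+e_i)=\ell$ for all $y\in\psi^{-1}(\beta)$. One of these vertices $y$ satisfies $\phi(y)=\alpha+\phi(e_i)$, and then $y+e_i$ has type $(\alpha,\ell)$.

Since $A,B\le d^{-4}2^{d/2}=o(t_0)$, the set $\{(c,c')\colon1\le c\le c'\le t_0\}$ can be covered by $(1+o(1))\frac{t_0^2}{2AB}$ rectangles $I\times I'\subseteq[t_0]^2$ with $|I|\le A$ and $|I'|\le B$. Split $Q^d$ into $2^{d-u}$ copies of $Q^u$. As $2AB=g2^u=(1-o(1))d2^u$, for a suitable $t_0=(1-o(1))\sqrt{d2^d/\lambda}$ we can give each rectangle $\lambda$ copies of its own. In each of them, colour the vertices by mapping the even types onto $I$ and the odd types onto $I'$. Colour the unused copies arbitrarily.
\end{proof}

To make the colour classes consist of large connected sets, we replace each even vertex by the rows of a grid and each odd vertex by its columns, as in the product constructions of Kotlov \cite{Kot}. A thin margin of the grid is kept free for the reservoir and the frame.

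\begin{proof}[Proof of the lower bound in Theorem \ref{t:dense}]
Write $G=Q^d_p$ and $\lambda=\lfloor(1+\eta)\Lambda\rfloor+1$. The constants $j,K,\gamma,\beta,\theta$ below depend only on $\eta$, and $C$ is large in terms of all of them. We have $\frac1{2p}\le\lambda\le d$. Let
\[
j=\lceil\log_2(10/\eta)\rceil,\qquad k=\lfloor\eta d/10\rfloor,\qquad d'=d-2k,
\]
and write $V(Q^d)=\{0,1\}^k\times\{0,1\}^k\times\{0,1\}^{d'}$. Let $Z\subseteq\{0,1\}^k$ consist of the vectors whose first $j$ coordinates are zero, and let $U=\{0,1\}^k\setminus Z$. Let $W_1$ and $W_2$ be the subcubes of dimension $d-j$ in which the first, respectively the second, of the three entries lies in $Z$, and let $W=W_1\cup W_2$.

For $x\in\{0,1\}^{d'}$ and $b\in U$ define the \emph{line}
\[
\ell(x,b)=\begin{cases}U\times\{b\}\times\{x\}&\text{if $x$ is even,}\\ \{b\}\times U\times\{x\}&\text{if $x$ is odd.}\end{cases}
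\]
Its \emph{foot} is the subset of $W$ obtained by writing $Z$ in place of $U$ in this display. The lines partition $V(Q^d)\setminus W$. Let $\chi$ be the colouring of $Q^{d'}$ given by Lemma \ref{l:colouring}, and give $\ell(x,b)$ the colour $(\chi(x),b)$. The number of colours is $t=(1-o(1))(1-2^{-j})\sqrt{d'n/\lambda}$, so
\begin{equation}\label{e:t}
\left(1-\frac\eta2\right)\sqrt{dn/\lambda}\le t\le\sqrt{dn/\lambda}\le\sqrt{2Dn}.
\end{equation}
If $xx'$ is an edge of $Q^{d'}$ with $x$ even, then for all $b,b'\in U$ the vertices $(b',b,x)\in\ell(x,b)$ and $(b',b,x')\in\ell(x',b')$ are adjacent. Hence for each pair of distinct colours we can designate $\lambda$ edges of $Q^d$ between lines of these colours, whose endpoints lie in $2\lambda$ different lines.

Let $K=50/\eta$, $q_1=\frac K{d-j}$ and $q_2=\frac{D^{3/5}}d$, so that $q_1\le q_2$ and $q_1+q_2\le p$. We may assume that $G[W]\supseteq G_1\cup G_2$, where $G_i$ is a random subgraph of $Q^d[W]$ with edge probability $q_i$, and where $G_1$, $G_2$ and the edges of $G$ not inside $W$ are independent. We first expose $G_1$, and set $G_0=L_1(G_1[W_1])\cup L_1(G_1[W_2])$.

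\begin{claim}\label{c:margin}
There is a $\gamma=\gamma(\eta)>0$ such that whp $G_0$ is a $d^{15}$-router, has a subcubic subgraph $H$ of girth at least $d^{1/3}$ and excess at least $\gamma n$, and contains at least an eighth of the vertices of every foot.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:margin}]
By Theorem \ref{t:giant}, whp for $i=1,2$ every connected subgraph of $G_1[W_i]$ with at least $d^2$ vertices lies in $L_1(G_1[W_i])$. In particular both of these components contain $L_1(G_1[W_1\cap W_2])$, which whp has $\Omega(n)$ vertices. So the first property follows from Theorem \ref{t:mixing} and Lemma \ref{l:router}. The second follows by applying Lemma \ref{l:excess}(ii) to a random subgraph of $G_1[W_1]$ distributed as $Q^{d-j}_{(1+\epsilon_0)/(d-j)}$.

For the third, split a foot into $2^{\Omega(d)}$ subcubes of dimension $\lfloor k/2\rfloor$. Since $q_1\lfloor k/2\rfloor\ge2$ and $y(2)>\frac12$, each of them has, independently and with probability at least $\frac12$, a connected subgraph in $G_1$ covering half of its vertices. By Lemma \ref{l:chernoff} and the union bound, whp this happens for at least a quarter of the subcubes in every foot. All of these connected subgraphs lie in $G_0$.
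\end{proof}

Suppose that $G_1$ has these properties, and expose the edges of $G$ which are not inside $W$. A \emph{piece} of a line $\ell$ is a component of $G[\ell]$ which has more than $2^{k-2}$ vertices and sends at least $d^{122}$ edges of $G$ to vertices of $G_0$ in the foot of $\ell$. Let $\mathcal P$ be the family of all pieces, each with the colour of its line.

\begin{claim}\label{c:joined}
Whp all but at most $3nD^{-\eta/2}$ pairs of colours are joined by an edge of $G$ between pieces.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:joined}]
Let $\zeta$ be the probability that a given vertex of $Q^{k-1}_p$ is not in a component with more than $2^{k-2}$ vertices. Let $v$ be a vertex of a line, and identify the union of this line and its foot with $\{0,1\}^k$. There is an $i\le j$ with $v_i=1$. The subcube $Q'$ on which the $i$th coordinate equals one lies in the line, and contains both $v$ and $Z+e_i$. Let $S$ be the set of vertices of $Q'$ which are adjacent in $G$ to a vertex of $G_0$ in the foot. Then $|S|$ stochastically dominates $\mathrm{Bin}(2^{k-j-3},p)$, so $|S|\ge2d^{122}$ with probability at least $1-e^{-d}$. The set $S$ is independent of $G[Q']$. So, by Markov's inequality, with probability at least $1-3\zeta$ the vertex $v$ and at least half of $S$ lie in a component of $G[Q']$ with more than $2^{k-2}$ vertices; there is at most one such component. Thus $v$ lies in a piece with probability at least $1-\xi$, where $\xi=3\zeta+e^{-d}$.

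Since $(k-1)p\ge C\eta/20$, Theorem \ref{t:giant} and monotonicity give $\xi\le\eta/80$ for large $C$. If $p>0.9$ we can say more. Adjacent vertices of $Q^{k-1}$ are linked by $k-1$ edge-disjoint paths of length at most three, so $Q^{k-1}_p$ is disconnected with probability at most $k2^k(1-0.9^3)^{k-1}=e^{-\Omega(d)}$. In this case $\xi\le d^{-3}$.

A designated edge fails to be an edge of $G$ between two pieces with probability at most $1-p+2p\xi$. These events are independent for the $\lambda$ edges designated for one pair of colours. If $1-p\ge d^{-2}$, then the bounds above give $2\xi\le\frac\eta4(1-p)$, so the pair is not joined with probability at most
\[
\left((1-p)\left(1+\frac{\eta p}4\right)\right)^\lambda\le(1-p)^{(1-\eta/4)(1+\eta)\Lambda}\le D^{-1-\eta/2}.
\]
If $1-p<d^{-2}$, then this probability is at most $2d^{-2}\le D^{-1-\eta/2}$. By \eqref{e:t}, the expected number of pairs which are not joined is at most $2nD^{-\eta/2}$. The events for two pairs are independent unless their designated edges meet a common line. Each line meets at most $d2^k$ edges, so Lemma \ref{l:variance} applies with $\Delta=2\lambda d2^k\le\sqrt n$.
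\end{proof}

Finally we use $G_2$ to build a frame.

\begin{claim}\label{c:frame}
There is a $\beta=\beta(\eta)>0$ such that whp $G$ has a reservoir $R\subseteq W$ to which all pieces are anchored, and an $(m,w)$-frame inside $W$ with $m=\frac14\beta nD^{3/5}$ and $w=9D^{3/5}$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:frame}]
For each piece choose $d^{122}$ edges of $G$ to $V(G_0)$, and let $T_0$ be the set of their endpoints in $G_0$. There are at most $n2^{-k}$ lines, with at most four pieces each, so $|T_0|\le nd^{-17}$. Apply Lemma \ref{l:forest} to $G_0$, $H$ and $T_0$ to get $R$ and $F$. All pieces are anchored to $R$, and $V(F)$ spans at least $\gamma n/2$ edges of $G_1$.

We next show that $V(F)$ spans many edges of $Q^d$, arguing as in \cite[Section 4]{EKK21}. By Lemma \ref{l:chernoff}, a fixed set spanning at most $2\beta dn$ edges of $Q^d$ spans at least $\gamma n/2$ edges of $G_1$ with probability at most $(8eK\beta/\gamma)^{\gamma n/2}$. This is at most $4^{-n}$ if $\beta$ is small, so whp there is no such set. Hence $V(F)$ spans at least $\beta dn$ edges of $Q^d$ which are not in $F$. Now expose $G_2$. By Lemma \ref{l:chernoff}, whp it contains at least $2m$ of these edges.

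Call an edge of $G_2$ \emph{heavy} if one of its endpoints has degree more than $w$ in $G_2$. By Lemma \ref{l:chernoff}, the expected number of heavy edges is at most $nD^{3/5}\exp\left(-8D^{3/5}\right)\le m/4$. By Lemma \ref{l:variance}, with $\Delta=O(d^3)$, whp there are at most $m/2$.

Call an edge $e$ of $G_2$ \emph{cyclic} if some cycle of length at most $\sqrt d$ consists of $e$, at most three further edges of $G_2$, and edges of $G_1$. By Lemma \ref{l:cycles}, and since $q_1\le q_2\le d^{-2/5}$, the probability of this given $e\in G_2$ is at most
\[
\sum_{2\le r\le\sqrt d/2}(2r)^rd^{r-1}\sum_{i=0}^3(2r)^iq_2^iq_1^{2r-1-i}\le4dq_2^3\sum_{2\le r\le\sqrt d/2}(2r)^5\left(2rdq_1^2\right)^{r-2}=O\big(d^{-1/5}\big).
\]
By Markov's inequality, whp there are $o(m)$ cyclic edges.

So there is a set $J$ of at least $m$ edges of $G_2$, spanned by $V(F)$ and not in $F$, which are neither heavy nor cyclic. If contracting the components of $F$ produced a loop, or a cycle of length two or four, from edges of $J$, then adding paths in $F\subseteq G_1$ would show that these edges are cyclic. Thus $(F,J)$ is an $(m,w)$-frame.
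\end{proof}

Let $\theta$ be given by Proposition \ref{p:complete} for $\eta/2$. Since $D\ge C$ and $C$ is large, \eqref{e:t} gives
\[
n^{2/3}\le t^2\le2Dn\le\tfrac94\theta\beta nD^{6/5}=\theta mw,\qquad\text{and}\qquad3nD^{-\eta/2}\le\tfrac1{36}\theta\beta n=\theta m/w.
\]
The pieces lie outside $W$, so they avoid $F$. By Claims \ref{c:joined} and \ref{c:frame} the proposition applies whp, and it gives $h(G)\ge(1-\eta/2)t\ge(1-\eta)\sqrt{dn/\lambda}$.
\end{proof}

\section{Discussion}\label{s:discussion}
Theorems \ref{t:main} and \ref{t:dense} give the order of $h\left(Q^d_p\right)$ from the supercritical regime up to $p=1$. When $dp$ is a fixed constant, they do not give its asymptotic value.

\begin{question}
Let $c>1$ be a constant. Does $2^{-d/2}\,h\big(Q^d_{c/d}\big)$ converge in probability?
\end{question}

We have also kept $\epsilon$ fixed throughout. Our proof needs this both for Theorem \ref{t:mixing} and to make the short cycles negligible in comparison with the excess.

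\begin{question}
How quickly may $\epsilon=\epsilon(d)$ tend to zero if the conclusion of Theorem \ref{t:main} is to remain true?
\end{question}

At the other end of the range, Theorem \ref{t:dense} shows that the Hadwiger number rises from about $\sqrt{dn/(i+1)}$ to about $\sqrt{dn/i}$ as $\Lambda$ decreases through a positive integer $i$. It does not describe the transition itself.

\begin{question}
Let $i$ be a positive integer. How does $h\left(Q^d_p\right)$ behave when $1-p=d^{-1/i+o(1)}$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica}, 2:1--7, 1982.
\bibitem{AS} N. Alon and J. H. Spencer. \emph{The probabilistic method}. Wiley, fourth edition, 2016.
\bibitem{A} M. Anastos. Linear-length cycles in the supercritical percolated hypercube. arXiv:2611.05634, 2026.
\bibitem{ADEKKL} M. Anastos, S. Diskin, J. Erde, M. Kang, M. Krivelevich and L. Lichev. Nearly spanning cycle in the percolated hypercube. arXiv:2505.04436, 2025.
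\bibitem{ADLZ} M. Anastos, S. Diskin, L. Lichev and M. Zhukovskii. Diameter and mixing time of the giant component in the percolated hypercube. arXiv:2510.13348, 2025.
\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz. The difference between consecutive primes, II. \emph{Proc. London Math. Soc.}, 83:532--562, 2001.
\bibitem{BMMAB} A. Blokhuis, K. Metsch, G. E. Moorhouse, R. Ahlswede and S. L. Bezrukov. Partitioning the $n$-cube into sets with mutual distance 1. \emph{Appl. Math. Lett.}, 6(4):17--19, 1993.
\bibitem{BCE} B. Bollob\'as, P. A. Catlin and P. Erd\H{o}s. Hadwiger's conjecture is true for almost every graph. \emph{European J. Combin.}, 1:195--199, 1980.
\bibitem{BKL} B. Bollob\'as, Y. Kohayakawa and T. {\L}uczak. The evolution of random subgraphs of the cube. \emph{Random Structures Algorithms}, 3:55--90, 1992.
\bibitem{BFU} A. Z. Broder, A. M. Frieze and E. Upfal. Existence and construction of edge-disjoint paths on expander graphs. \emph{SIAM J. Comput.}, 23:976--989, 1994.
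\bibitem{CS} L. S. Chandran and N. Sivadasan. On the Hadwiger's conjecture for graph products. \emph{Discrete Math.}, 307:266--273, 2007.
\bibitem{DEKK} S. Diskin, J. Erde, M. Kang and M. Krivelevich. Isoperimetric inequalities and supercritical percolation on high-dimensional graphs. \emph{Combinatorica}, 44:741--784, 2024.
\bibitem{DKKM} S. Diskin, M. Kang, M. Krivelevich and I. Markbreit. Combinatorial properties of the giant under supercritical percolation. arXiv:2611.24606, 2026.
\bibitem{EKK21} J. Erde, M. Kang and M. Krivelevich. Expansion, long cycles, and complete minors in supercritical random subgraphs of the hypercube. arXiv:2106.04249, 2021.
\bibitem{EKK23} J. Erde, M. Kang and M. Krivelevich. Expansion in supercritical random subgraphs of the hypercube and its consequences. \emph{Ann. Probab.}, 51:127--156, 2023. arXiv:2111.06752.
\bibitem{FKO08} N. Fountoulakis, D. K\"uhn and D. Osthus. The order of the largest complete minor in a random graph. \emph{Random Structures Algorithms}, 33:127--141, 2008.
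\bibitem{FKO09} N. Fountoulakis, D. K\"uhn and D. Osthus. Minors in random regular graphs. \emph{Random Structures Algorithms}, 35:444--463, 2009.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski. \emph{Random graphs}. Wiley, 2000.
\bibitem{KP} G. A. Kabatyanskii and V. I. Panchenko. Unit sphere packings and coverings of the Hamming space. \emph{Problems Inform. Transmission}, 24:261--272, 1988.
\bibitem{Kot} A. Kotlov. Minors and strong products. \emph{European J. Combin.}, 22:511--512, 2001.
\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov chains and mixing times}. American Mathematical Society, second edition, 2017.
\bibitem{MS} G. Moshkovitz and A. Shapira. Decomposing a graph into expanding subgraphs. \emph{Random Structures Algorithms}, 52:158--178, 2018.
\bibitem{Roi} Y. Roichman. On the achromatic number of hypercubes. \emph{J. Combin. Theory Ser. B}, 79:177--182, 2000.
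\bibitem{Wood} D. R. Wood. Clique minors in Cartesian products of graphs. arXiv:0711.1189, 2007.
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{l:excess}}\label{a:excess}
Write $c=1+\epsilon$, $y=y(c)$ and $G=Q^d_p$. From $1-y=e^{-cy}$ we get $c=\sum_{i\ge0}\frac{y^i}{i+1}$. Since $y\le y(2)<0.8$, this gives $0.4\epsilon\le y\le2\epsilon$.

Fix an integer $j\ge1$. Let $y_j$ be the probability that generation $j$ of the $\mathrm{Po}(c)$ branching process is non-empty, so that $y_{j+1}=1-e^{-cy_j}$ and $y_j\to y$ as $j\to\infty$. For a vertex $v$, let $X_v$ be the number of edges at $v$ which are the first edge of a path of length $j+1$ from $v$ in $G$.

As long as a breadth-first search from $v$ has found a bounded number of vertices, each of them has $d-O(1)$ undiscovered neighbours, and the probability of an additional edge among them is $O(1/d)$. So the ball of radius $j+1$ around $v$ converges in distribution to the corresponding part of the branching process. In particular, $X_v$ and $d_G(v)-X_v$ converge to independent Poisson variables with means $cy_j$ and $c(1-y_j)$. Their moments converge too, because $d_G(v)$ has bounded moments of every order. The pairs $(X_u,d_G(u))$ and $(X_v,d_G(v))$ are independent when $u$ and $v$ are at Hamming distance more than $2j+2$. Hence, writing $Y=\{v\colon X_v\ge1\}$, Lemma \ref{l:variance} shows that whp
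\begin{gather}
|Y|=(y_{j+1}+o(1))n,\qquad\sum_{v\in Y}d_G(v)=\big(c-c(1-y_j)(1-y_{j+1})+o(1)\big)n,\notag\\
\sum_vd_G(v)^2\le7n,\qquad\sum_v\binom{X_v}4=\left(\frac{(cy_j)^4}{24}+o(1)\right)n.\label{e:local}
\end{gather}

A ball of radius $j$ has $O(d^j)$ vertices, so by Theorem \ref{t:giant} whp $V(L_1)\subseteq Y$ and $|Y\setminus V(L_1)|=(y_{j+1}-y+o(1))n$. By the Cauchy--Schwarz inequality, the degrees in $Y\setminus V(L_1)$ sum to at most $n\sqrt{7(y_{j+1}-y+o(1))}$. Since $j$ is arbitrary, whp $2e(L_1)=\left(c-c(1-y)^2+o(1)\right)n$. Therefore
\[
\frac{\exc(L_1)}n=cy\left(1-\frac y2\right)-y+o(1)=\sum_{i\ge2}\frac{i-1}{2i(i+1)}\,y^{i+1}+o(1).
\]
The sum lies between $\frac{y^3}{12}$ and $\frac{y^3}{12(1-y)}\le\frac{y^3}2$. This proves (i).

For (ii), choose $\epsilon_0$ so that $c^4y\le\frac12$ whenever $\epsilon\le\epsilon_0$, and then choose $j$ so that $(cy_j)^4\le\frac34y^3$. By Lemma \ref{l:cycles}, the expected number of cycles of length at most $\sqrt d$ in $G$ is at most
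\[
\sum_{2\le r\le\sqrt d/2}dn\,(2r)^rd^{r-1}\left(\frac2d\right)^{2r}\le n\sum_{r\ge2}\left(\frac4{\sqrt d}\right)^r=O(n/d).
\]
So whp we can destroy all such cycles in $L_1$ by deleting $o(n)$ edges. Next we repeatedly delete vertices of degree at most one, which does not decrease the excess. The remaining graph has minimum degree at least two and girth at least $\sqrt d$, so every edge at a vertex $v$ starts a path of length $j+1$ from $v$. Thus $v$ has degree at most $X_v$ in this graph. As $\binom x4\ge x-3$ for every integer $x\ge0$, we can make the graph subcubic by deleting at most $\sum_v\binom{X_v}4$ further edges. By \eqref{e:local}, the resulting subgraph has excess at least
\[
\left(\frac{y^3}{12}-\frac{y^3}{32}-o(1)\right)n\ge\frac{y^3n}{24}\ge\frac{\epsilon^3n}{400}.
\]
This proves (ii).\qed

\end{document}
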